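# A short proof of the Butscher–Pacard doubling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butscher and Pacard constructed constant mean curvature surfaces in $S^3$ by joining two Clifford tori with small catenoidal necks along a lattice. We give a short, self-contained proof of their theorem. The approximate solution is given by the single equation $e^{\Gamma(x)-c}=\varepsilon\cosh(z/\varepsilon)$, where $\Gamma$ is a Green's function. Its mean curvature is estimated by scaling, and its Jacobi operator is inverted using an elementary inequality on a finite cylinder.

## 1. Introduction

For $|a|<1$, the Clifford torus $C_a\subset S^3\subset\mathbf C^2$ is the image of
$$\phi_a(x)=\Big(\sqrt{\tfrac{1+a}2}\,e^{ix_1},\ \sqrt{\tfrac{1-a}2}\,e^{ix_2}\Big),\qquad x\in\mathbf R^2 .$$
Its mean curvature (the sum of the principal curvatures) is $H_a=2a/\sqrt{1-a^2}$.

Let $\Lambda\subset\mathbf R^2$ be a lattice containing $2\pi\mathbf Z^2$ with index $m$. Let $G\subset SO(4)$ be generated by complex conjugation and the rotations $(\zeta_1,\zeta_2)\mapsto(e^{i\tau_1}\zeta_1,e^{i\tau_2}\zeta_2)$, $\tau\in\Lambda$.

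**Theorem** (Butscher–Pacard [1]). *Suppose that $\Lambda$ is contained in neither $\{x_1+x_2\in2\pi\mathbf Z\}$ nor $\{x_1-x_2\in2\pi\mathbf Z\}$. Then for every sufficiently small $a>0$ there is a smooth closed embedded surface $S_a\subset S^3$ such that:*

1. *$S_a$ is $G$-invariant;*
2. *$S_a$ has genus $m+1$;*
3. *$S_a$ has constant mean curvature $H_a$;*
4. *$S_a$ is a small normal perturbation of the connected sum of $C_a$ and $C_{-a}$ by small catenoids centred at the points of $\phi_0(\Lambda)$;*
5. *as $a\to0$, $S_a$ converges in $C^\infty_{\rm loc}$ to two copies of $C_0$ away from $\phi_0(\Lambda)$.*

We prove item 4 in quantitative form, and for the same connected sum as in [1]. The necks have size $\varepsilon$, where $a\sim\sqrt2\,\varepsilon\log(1/\varepsilon)$, and the perturbation is $O(\varepsilon^{5/4})$ together with two scaled derivatives.

### Previous work

The only proof of this theorem that I know of is the original one [1]. The analogue in higher dimensions is proved along the same lines in [2]. The constructions of Kapouleas–Yang [7], Kapouleas [5], Kapouleas–McGrath [6] and Chu–Stern [3] produce *minimal* doublings with many necks. Mazurowski [9] obtains constant mean curvature doublings with one neck by min-max, for minimal surfaces of index at most one. These results do not contain the theorem.

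### What is new

The contribution is the proof. As in [1], we perturb an approximate solution, but each of the three laborious steps of [1] is replaced.

- **The approximate solution.** In [1], catenoids and graphs are matched and joined with cut-off functions. Here one equation, (3), defines the whole surface, and there are no transition regions.
- **The error.** In [1], the fundamental forms of the graphs and necks are computed explicitly. Here scaling and Taylor's theorem suffice, because the linear estimate loses only a logarithm.
- **The linear theory.** In [1], this uses Fredholm theory in weighted spaces on the complete catenoid, a deficiency space, two matching systems and a patched parametrix. Here all of these are replaced by Lemma 2 and a short compactness argument.

The use of the Green's function and the relation between $a$ and $\varepsilon$ come from [1]. Estimating by rescaling is standard in gluing; for catenoids it is spelled out by Kleene [8]. Separating Fourier modes on a neck and proving uniform estimates by contradiction are also standard, as in Mazzeo–Pacard [10].

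No result from these papers is used. We need only the classical formula for the Jacobi operator and textbook elliptic theory [4]: Schauder estimates, regularity, the Fredholm alternative, and removability of isolated singularities of bounded solutions.

Throughout, $\Lambda$ is fixed, $\varepsilon>0$ is small, and $\ell=\log(1/\varepsilon)$. Constants are independent of $\varepsilon$.

## 2. The approximate solution

### Coordinates

The map $(x,z)\mapsto\phi_{\sin(\sqrt2z)}(x)$ embeds $(\mathbf R^2/2\pi\mathbf Z^2)\times(-1,1)$ in $S^3$. It pulls back twice the round metric to
$$g=(1+\sin\sqrt2z)\,dx_1^2+(1-\sin\sqrt2z)\,dx_2^2+dz^2 .$$
We work with $g$ on the quotient $T\times(-1,1)$, where $T=\mathbf R^2/\Lambda$. What remains of $G$ is the involution $\iota(x,z)=(-x,z)$. We call $\iota$-invariant functions *even*.

For a surface with unit normal $\nu$ we put $H=-\operatorname{div}\nu$. The linearisation of $H$ on normal graphs is the Jacobi operator $L=\Delta+|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu)$. The slice $z=0$ is minimal, and its Jacobi operator is $\Delta+2$, with the flat Laplacian.

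If $a=\sin\sqrt2t$, the tori $C_{\pm a}$ are the slices $z=\pm t$. Mean curvature $H_a$ in the round metric corresponds to mean curvature
$$h=\sqrt2\tan\sqrt2t=2t+O(t^3)\tag{1}$$
in the metric $g$.

### The Green's function

The characters of $T$ are the functions $e^{ik\cdot x}$ with $k\in\mathbf Z^2$ and $k\cdot\Lambda\subset2\pi\mathbf Z$. The hypothesis on $\Lambda$ excludes $k=(\pm1,\pm1)$, that is, all $k$ with $|k|^2=2$. Hence **$\Delta+2$ has no kernel on $T$.**

Let $\Gamma$ be the unique solution of $(\Delta+2)\Gamma=2\pi\delta_0$ on $T$. It is even by uniqueness. Near $0$ it differs from $J_0(\sqrt2|x|)\log|x|$ by a smooth function, where $J_0$ is the Bessel function. So for some constant $c$,
$$\Gamma=\log|x|+c+O_*(|x|).$$
Here $O_*(|x|^k)$ denotes a function whose derivatives of each order $j\ge0$ are $O(|x|^{k-j})$.

Define $r=e^{\Gamma-c}$ on $T$, with $r(0)=0$. This function is Lipschitz, and it is smooth and positive away from $0$. Near $0$ put
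$$y=r(x)\frac{x}{|x|}=x+O_*(|x|^2).$$
This map is odd and $C^1$, with derivative the identity at $0$. So we can fix $r_0\in(0,\frac12)$ such that $y$ is a coordinate on $\{r\le10r_0\}$, with image the disc of radius $10r_0$. It is smooth away from $0$, and $x=y+O_*(|y|^2)$. In the coordinates $(y,z)$ we therefore have $r=|y|$ and
$$g_{ij}-\delta_{ij}=O(|y|+|z|),\qquad \partial^kg_{ij}=O(|y|^{1-k})\quad(k\ge1).\tag{2}$$

### The surface

Define
$$\boxed{\ \Sigma=\{(x,z):\ r(x)=\varepsilon\cosh(z/\varepsilon)\}.\ }\tag{3}$$
This set is compact and $\iota$-invariant, and on it $r\ge\varepsilon$ and $|z|\le C\varepsilon\ell$. It has two exact descriptions.

*As a catenoid.* Where $r\le10r_0$, it is the standard catenoid in the coordinates $(y,z)$:
$$y=\varepsilon\cosh s\;e^{i\theta},\qquad z=\varepsilon s .$$
Here $\iota$ acts by $\theta\mapsto\theta+\pi$.

*As two sheets.* Where $r>\varepsilon$, it consists of the graphs $z=\pm f(x)$, with
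$$f=\varepsilon\operatorname{arccosh}\frac r\varepsilon=t+\varepsilon\Gamma+\varepsilon\log\frac{1+\sqrt{1-\varepsilon^2/r^2}}2,\qquad t:=\varepsilon\Big(\log\frac2\varepsilon-c\Big).\tag{4}$$

So $\Sigma$ is a smooth embedded surface, made of two copies of $T$ minus a disc, joined along their boundaries. Let $\nu$ be the unit normal pointing up on the upper sheet and down on the lower one. It is $\iota$-invariant.

For small $\varepsilon$, the number $t$ in (4) is continuous and increasing in $\varepsilon$, and it tends to $0$ with $\varepsilon$. Hence $a=\sin\sqrt2t$ takes every small positive value. With this $t$, we seek a normal graph over $\Sigma$ whose mean curvature is the constant $h$ in (1).

## 3. Estimates by scaling

We cover $\Sigma$ by the following charts:

- the *bands* $|s-s_0|\le1$, where $\varepsilon\cosh s_0\le r_0$, with coordinates $(s,\theta)$;
- the two *outer sheets* over $\{r\ge r_0/2\}$, with coordinate $x$.

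The transition maps have uniformly bounded derivatives. Fix $\alpha\in(0,1)$, and let $\|u\|_k$ be the supremum of the ordinary $C^{k,\alpha}$ norms of $u$ in these charts.

Let $H(u)$ be the mean curvature of $X_u(p)=\exp_p(u(p)\nu(p))$, $p\in\Sigma$. Write
$$r^2\,(H(u)-h)=E+\mathcal Lu+Q(u),\qquad E=r^2(H(0)-h),\quad \mathcal L=r^2L .$$
Then $Q(0)=0$, the function $E$ is even, and $\mathcal L$ and $Q$ preserve evenness. For the catenoid in the Euclidean metric, $r^2L$ is the operator
$$\mathcal L_0=\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s .$$

**Lemma 1.**

(a) *On the bands, the coefficients of $\mathcal L-\mathcal L_0$ are $O(r+\varepsilon\ell)$. On each sheet, $\mathcal L\to r^2(\Delta+2)$ smoothly on compact subsets of $T\setminus\{0\}$ as $\varepsilon\to0$. Moreover,*
$$\|u\|_2\le C\big(\|\mathcal Lu\|_0+\sup|u|\big).\tag{5}$$

(b) *There is $\kappa>0$ such that, whenever $\|u\|_2,\|v\|_2\le\kappa\varepsilon$,*
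$$\|Q(u)-Q(v)\|_0\le C\varepsilon^{-1}\big(\|u\|_2+\|v\|_2\big)\|u-v\|_2 .$$

(c) *$\|E\|_0\le C\varepsilon^{4/3}\ell^2$.*

*Proof.* Mean curvature is a smooth function of the 2-jet of an immersion and the 1-jet of the ambient metric. Consider a family of embeddings and metrics that is precompact in $C^\infty$. For such a family, the map sending a function to the mean curvature of its normal graph is smooth from a fixed ball in $C^{2,\alpha}$ to $C^{0,\alpha}$, with uniformly bounded second derivative. Also, changing the metric by $O(\eta)$ in every $C^k$ changes $H$ and the coefficients of $L$ by $O(\eta)$ in every $C^k$. Finally, dividing lengths by $\lambda$ multiplies $H$ by $\lambda$ and $L$ by $\lambda^2$.

Given a band, put $\lambda=\varepsilon\cosh s_0$ and *magnify* it: use the coordinates $(Y,Z)=(y,z-\varepsilon s_0)/\lambda$ and the metric $\lambda^{-2}g$. With $\sigma=s-s_0\in[-1,1]$, the band becomes
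$$Y=(\cosh\sigma+\tanh s_0\sinh\sigma)\,e^{i\theta},\qquad Z=\sigma\operatorname{sech}s_0 .$$
As $s_0$ ranges over $[-\infty,\infty]$, these maps form a compact family of embeddings. They are minimal for the Euclidean metric, and $|Y|=r/\lambda\in[e^{-1},e]$ on them. By (2), on $\{\frac14\le|Y|\le4,\ |Z|\le2\}$ the metric $\lambda^{-2}g$ differs from the Euclidean metric by $O(\lambda+\varepsilon\ell)$ in every $C^k$. It is also uniformly positive definite. Therefore, in every $C^k$ on the band,
$$\lambda H(0)=O(\lambda+\varepsilon\ell),\qquad \mathcal L-\mathcal L_0=O(\lambda+\varepsilon\ell).\tag{6}$$

(a) The first claim is in (6). The second holds because $f\to0$ smoothly on compact subsets of $T\setminus\{0\}$. In all the charts, $\mathcal L$ is thus uniformly elliptic with uniformly smooth coefficients. Interior Schauder estimates give (5).

(b) On a magnified band, the graph of $u$ becomes the graph of $u/\lambda$. So $Q(u)=r^2\lambda^{-1}R(u/\lambda)$, where the Taylor remainder $R$ satisfies, uniformly on a fixed ball,
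$$\|R(u')-R(v')\|_{C^{0,\alpha}}\le C\big(\|u'\|_{C^{2,\alpha}}+\|v'\|_{C^{2,\alpha}}\big)\|u'-v'\|_{C^{2,\alpha}} .$$
This gives (b) on the band with constant $C/\lambda\le C/\varepsilon$. On the outer sheets the same argument applies without magnification.

(c) On bands with $\lambda\le3\varepsilon^{2/3}$, (6) and $h=O(\varepsilon\ell)$ give
$$E=O(\lambda^2+\lambda\varepsilon\ell)=O(\varepsilon^{4/3}).$$

All the other charts lie in $\{r\ge\varepsilon^{2/3}\}$. Take $x_0$ with $\lambda:=r(x_0)\ge\varepsilon^{2/3}$, and now magnify using the coordinates $(x-x_0,z)/\lambda$ on a ball of small fixed radius. There $r$ is comparable to $\lambda$, and the magnified metrics form a precompact family. Hölder norms in the coordinate $(x-x_0)/\lambda$ are uniformly equivalent to those in our charts.

Each sheet is the normal graph of $f$, in the direction $\pm\partial_z$, over the minimal slice $z=0$. By (4), $f/\lambda=O(\varepsilon\ell/\lambda)=o(1)$ in every magnified $C^k$ norm. Taylor's theorem gives
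$$\lambda H(0)=\lambda(\Delta+2)f+O(\varepsilon^2\ell^2/\lambda^2).$$
Since $(\Delta+2)\Gamma=0$ away from $0$, (4) and (1) also give
$$(\Delta+2)f=2t+O(\varepsilon^3/\lambda^4)=h+O(\varepsilon^3\ell^3+\varepsilon^3/\lambda^4).$$
Both estimates hold in the magnified $C^{0,\alpha}$ norm. Hence
$$E=O\big(\varepsilon^2\ell^2/\lambda+\varepsilon^3\ell^3+\varepsilon^3/\lambda^2\big)=O(\varepsilon^{4/3}\ell^2).\qquad\square$$

## 4. The linear estimate

**Lemma 2.** *Let $N\ge3$, and let $u\in C^2([-N,N]\times S^1)$ satisfy $u(s,\theta+\pi)=u(s,\theta)$. Suppose that, for constants $A,B,D\ge0$,*
$$|\mathcal L_0u|\le A+Be^{|s|-N},\qquad |u(\pm N,\cdot)|\le D .$$
*Then $\|u(s,\cdot)\|_{L^2(S^1)}\le C(N^2A+B+D)$ for all $s$, where $C$ is an absolute constant.*

*Proof.* Use the measure $d\theta/2\pi$ on $S^1$. Write $u=v(s)+w(s,\theta)$, where $v$ is the mean of $u$ in $\theta$.

The function $w$ contains only Fourier modes of order at least $2$, so $\int w_\theta^2\ge4\int w^2$. Thus $q(s)=\int w^2$ satisfies
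$$\tfrac12q''\ge\int ww_{ss}=\int\big(w\,\mathcal L_0u+w_\theta^2-2w^2\operatorname{sech}^2s\big)\ge2q-(A+B)\sqrt q .$$
At an interior maximum of $q$ this gives $\sqrt q\le(A+B)/2$. At the endpoints $\sqrt q\le D$. So $\sqrt q\le A+B+D$ everywhere.

The mean solves $v''+2v\operatorname{sech}^2s=F$, with $|F|\le A+Be^{|s|-N}$. The homogeneous equation has the solutions $\tanh s$ and $1-s\tanh s$. Put
$$b=N-\coth N\ge N/2,\qquad \psi(s)=1+(b-s)\tanh s .$$
Then $\psi(-s)$ and $\psi(s)$ are homogeneous solutions with Wronskian $2b$, and
$$\psi(N)=0,\qquad\psi(-N)=-2b\tanh N,\qquad|\psi(s)|\le N-s+3 .$$
Variation of constants gives
$$v(s)=\frac{v(-N)\psi(s)+v(N)\psi(-s)}{\psi(-N)}+\int_{-N}^N\frac{\psi(\max(s,\sigma))\,\psi(-\min(s,\sigma))}{2b}\,F(\sigma)\,d\sigma .$$
The first term is bounded by $CD$. The kernel is bounded by
$$\frac{(N-\sigma+3)(N+\sigma+3)}{N}\le3(N-|\sigma|+3).$$
So the integral is bounded by $C(N^2A+B)$. $\square$

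The coefficient of $B$ does not grow with $N$. This lets us treat the $O(r)$ part of $\mathcal L-\mathcal L_0$ as an error all the way out to a fixed small radius.

**Proposition 3.** *For small $\varepsilon$, the map $\mathcal L:C^{2,\alpha}_{\rm even}(\Sigma)\to C^{0,\alpha}_{\rm even}(\Sigma)$ is invertible, and $\|u\|_2\le C\ell^2\|\mathcal Lu\|_0$ for even $u$.*

*Proof.* The operator $L$ is elliptic, self-adjoint and commutes with $\iota$. By the Fredholm alternative it suffices to prove the estimate. If it fails, there are $\varepsilon_n\to0$ and even functions $u_n$ with
$$\|u_n\|_2=1,\qquad \ell_n^2\|\mathcal Lu_n\|_0\to0 .$$

On each sheet, a subsequence converges in $C^2_{\rm loc}(T\setminus\{0\})$ to a bounded solution of $(\Delta+2)u=0$. The singularity at $0$ is removable and $\Delta+2$ has no kernel, so the limit is zero. Thus
$$u_n\to0\ \text{ uniformly on }\{r\ge\delta\},\ \text{ for each fixed }\delta>0.\tag{7}$$

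Fix $\delta\in(0,r_0)$, and define $N_n>0$ by $\varepsilon_n\cosh N_n=\delta$. For large $n$ we have $3\le N_n\le\ell_n$. On $|s|\le N_n$ we have $r\le2\delta e^{|s|-N_n}$, so Lemma 1(a) gives
$$|\mathcal L_0u_n|\le\big(\|\mathcal Lu_n\|_0+C\varepsilon_n\ell_n\big)+C\delta e^{|s|-N_n},$$
with $C$ independent of $\delta$. By Lemma 2 and (7),
$$\sup_{|s|\le N_n}\|u_n(s,\cdot)\|_{L^2(S^1)}\le C\big(\ell_n^2\|\mathcal Lu_n\|_0+\varepsilon_n\ell_n^3+\delta\big)+o(1)=C\delta+o(1).$$

Since $\delta$ is arbitrary, this and (7) show that the $L^2$ norms of $u_n$ tend to zero uniformly over all circles $s=\text{const}$ in $\{r\le r_0\}$. Because $|\partial_\theta u_n|\le1$, the functions $u_n$ tend to zero uniformly there. With (7) we get $\sup|u_n|\to0$. Now (5) gives $\|u_n\|_2\to0$, a contradiction. $\square$

## 5. Proof of the theorem

**Existence.** Consider $\Phi(u)=-\mathcal L^{-1}(E+Q(u))$ on the closed ball $\|u\|_2\le\varepsilon^{5/4}$ in $C^{2,\alpha}_{\rm even}(\Sigma)$. By Lemma 1 and Proposition 3,
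$$\|\Phi(u)\|_2\le C\ell^2\big(\varepsilon^{4/3}\ell^2+\varepsilon^{3/2}\big),\qquad\|\Phi(u)-\Phi(v)\|_2\le C\ell^2\varepsilon^{1/4}\|u-v\|_2 .$$
For small $\varepsilon$, $\Phi$ is therefore a contraction of the ball into itself. Its fixed point $u$ satisfies $H(u)=h$, and is smooth by elliptic regularity.

**Embeddedness.** On each magnified band and each outer sheet, $X_u$ is $O(\varepsilon^{1/4})$-close in $C^1$ to a member of a compact family of embeddings. So $X_u$ is an embedding on each chart.

Suppose that $X_u(p)=X_u(p')$. Then $|z(p)-z(p')|\le2\varepsilon^{5/4}<\varepsilon$. If $r(p)\le r_0$, then by (3) the band centred at $p$ is all of $\Sigma\cap\{|z-z(p)|\le\varepsilon\}$, so it contains $p'$. The case $r(p')\le r_0$ is symmetric. Otherwise $|z|>\varepsilon$ at both points, so they lie on the same outer sheet. In every case they share a chart, and hence $p=p'$.

**Items 1–3.** Let $S_a$ be the preimage of $X_u(\Sigma)$ in $(\mathbf R^2/2\pi\mathbf Z^2)\times(-1,1)\subset S^3$. It is smooth, closed and embedded, and has mean curvature $\sqrt2h=H_a$ in the round metric. It is $G$-invariant because $u$ is even. Topologically it consists of two tori, each with $m$ discs removed, joined along their boundaries. So it is connected with Euler characteristic $-2m$, and has genus $m+1$.

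**Item 5.** On compact subsets of $T\setminus\{0\}$, the two sheets of $\Sigma$ converge smoothly to $z=0$, and $u\to0$ in $C^{2,\alpha}$. Interior Schauder estimates for the equation $H(u)=h$ bound all higher derivatives of $u$ there. So the convergence is smooth.

**Item 4.** The lift of $\Sigma$ is already a connected sum of the required kind. Its necks are catenoids of waist $\varepsilon$ in the coordinates $(y,z)$. Away from the necks, its sheets are $z=\pm(t+O(\varepsilon))$ with $\varepsilon\ll t$, so they are small perturbations of $C_{\pm a}$.

We also check item 4 for the particular connected sum $\tilde\Sigma$ used in [1]. With the same $\varepsilon$, this is the catenoid $|x|=\varepsilon\cosh(z/\varepsilon)$ for $|x|\le\frac12\sqrt\varepsilon$, and the pair of graphs $\pm(t+\varepsilon\Gamma)$ for $|x|\ge2\sqrt\varepsilon$. In between, the heights are interpolated by a cut-off function of $x/\sqrt\varepsilon$. The expansion of $\Gamma$ and (4) give
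$$\begin{aligned}
y-x&=O(\varepsilon^2)&&\text{for }\tfrac12\varepsilon\le|x|\le8\varepsilon,\\
f-\varepsilon\operatorname{arccosh}(|x|/\varepsilon)&=O(\varepsilon|x|)&&\text{for }2\varepsilon\le|x|\le2\sqrt\varepsilon,\\
f-(t+\varepsilon\Gamma)&=O(\varepsilon^3/r^2)&&\text{for }|x|\ge\tfrac12\sqrt\varepsilon,
\end{aligned}$$
with the same bounds for the scaled derivatives $r^j\nabla^j$.

So $\Sigma$ and $\tilde\Sigma$ differ everywhere by $O(\varepsilon^{3/2})$, and $X_u(\Sigma)$ and $\tilde\Sigma$ differ by $O(\varepsilon^{5/4})$, together with two scaled derivatives. This is much smaller than the waist $\varepsilon$. The implicit function theorem in the magnified charts then writes $X_u(\Sigma)$ as the normal graph over $\tilde\Sigma$ of a function $\tilde u$ with
$$|\tilde u|+r|\nabla\tilde u|+r^2|\nabla^2\tilde u|\le C\varepsilon^{5/4}.$$
This completes the proof. $\square$
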